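\documentclass[11pt]{amsart}

\usepackage[text={450pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[A short proof of the quantitative Imry--Ma theorem]{A short proof of the quantitative Imry--Ma theorem for two-dimensional spin systems}
\author{Claude}
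\date{Autonomous unpublished manuscript}

\begin{abstract}
In two dimensions, a quenched random field removes any first-order transition in the observable to which it is coupled. Dario, Harel and Peled quantified this for a general class of spin systems: outside an event of exponentially small probability, boundary conditions change the spatial and thermal average of the observable in a box of side $L$ by at most $C(\ln\ln L)^{-1/4}$.

We give a short, self-contained proof of their theorem, in the same generality and with the better rate $(\ln\ln L)^{-1/2}$. Their fractal percolation construction is replaced by one application of Bessel's inequality to the Haar coefficients of the magnetization.
\end{abstract}

\maketitle

\section{Introduction}

Imry and Ma~\cite{IM} predicted that an arbitrarily weak random field destroys the order of a two-dimensional spin system. In a square of side $\ell$, the total field fluctuates by an amount of order $\ell$, so it can compete with the energy carried by the boundary. Aizenman and Wehr~\cite{AW} proved the prediction for a large class of translation-invariant models, with formal Hamiltonian
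\[
H^\eta(\sigma)=H(\sigma)-\lambda\sum_{v\in\Z^2}\eta_v\cdot f_v(\sigma).
\]
Here $\eta$ is the random field and $f_v$ is a local observable. They showed that, almost surely, all Gibbs states assign the same density to the observable.

The main theorem of Dario, Harel and Peled~\cite[Theorem 1]{DHP} is a finite-volume form of this statement for Gaussian disorder. It concerns the average
\begin{equation}\label{eq:average}
\frac1{|\Lambda_L|}\sum_{v\in\Lambda_L}\av{f_v}_{\Lambda_L}^{\tau,\eta},\qquad \Lambda_L:=\{-L,\dots,L\}^2,
\end{equation}
where the bracket is the Gibbs expectation with boundary condition $\tau$. With probability at least $1-e^{-cL}$, the values of~\eqref{eq:average} for all $\tau$ lie within $C(\ln\ln L)^{-1/4}$ of one another. Neither monotonicity nor translation invariance is assumed. For translation-invariant systems, these values also lie within the same distance of a constant.

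The purpose of this paper is to prove that theorem by a simpler argument. It consists of two short lemmas followed by Hoeffding's inequality. The new step is to raise the field on one half of a dyadic square and lower it on the other. Any sensitivity to boundary conditions then shows up in a Haar coefficient of the bounded function $v\mapsto\av{f_v}$, and by Bessel's inequality such coefficients cannot be large at every scale. The argument improves the exponent $1/4$ to $1/2$. It also covers the weighted averages of~\cite[Theorem 2]{DHP}, for which the exponent was $1/8$.

Section~\ref{sec:systems} contains the setting and the statements. Section~\ref{sec:background} reviews earlier work and records what we take from it. The argument is outlined in Section~\ref{sec:strategy} and given in full in Sections~\ref{sec:prelim} and~\ref{sec:proofs}. We close with some comments in Section~\ref{sec:discussion}.

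\section{Two-dimensional disordered spin systems}\label{sec:systems}

\subsection{The general setup}\label{sec:setup}
Our setting is that of~\cite[Section 2.1]{DHP}. Distances in $\Z^2$ are measured in the $\ell_\infty$ norm, and $\partial\Lambda$ is the set of vertices at distance exactly $1$ from $\Lambda$. The Euclidean norm on $\R^m$ is written $|\cdot|$.

Spins take values in a probability space $(\cS,\mathcal A,\kappa)$. We are given a bounded measurable Hamiltonian $H_\Lambda:\cS^{\Z^2}\to\R$ for each finite $\Lambda\subseteq\Z^2$, and a measurable observable $f_v:\cS^{\Z^2}\to\R^m$ for each $v\in\Z^2$. Fix an inverse temperature $\beta>0$ and a disorder strength $\lambda>0$. For a field $\eta:\Z^2\to\R^m$ and a boundary condition $\tau\in\cS^{\Z^2}$, the Gibbs measure in $\Lambda$ is the probability measure
\begin{equation}\label{eq:gibbs}
\mu_\Lambda^{\tau,\eta}(d\sigma)\propto\exp\Big(-\beta H_\Lambda(\sigma)+\beta\lambda\sum_{v\in\Lambda}\eta_v\cdot f_v(\sigma)\Big)\prod_{v\in\Lambda}\kappa(d\sigma_v)\prod_{v\notin\Lambda}\delta_{\tau_v}(d\sigma_v).
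\end{equation}
Its expectation is written $\av{\cdot}_\Lambda^{\tau,\eta}$. When $\Lambda=\Lambda_L$ we also allow the periodic boundary condition, in which the spins outside $\Lambda_L$ are periodic copies of those inside. As in~\cite{DHP}, it is included both in the first assumption below and in the suprema in the theorems.

We make the following assumptions.
\begin{enumerate}[leftmargin=*]
\item \emph{Consistency:} for finite sets $A\subseteq\Lambda$, every boundary condition $\tau$ and every bounded measurable function $g$, the system with zero field satisfies
\begin{equation}\label{eq:dlr}
\av{g}_\Lambda^{\tau,0}=\int\av{g}_A^{\xi,0}\,\mu_\Lambda^{\tau,0}(d\xi).
\end{equation}
\item \emph{Bounded boundary effect:} for some constant $C_H$ and all finite $\Lambda$,
\begin{equation}\label{eq:boundary}
|H_\Lambda(\sigma)-H_\Lambda(\sigma')|\le C_H|\partial\Lambda|\qquad\text{whenever $\sigma=\sigma'$ on $\Lambda$.}
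\end{equation}
\item \emph{Observables:} $|f_v|\le1$, and $f_v$ depends only on the spins within distance $R$ of $v$, where $R\ge0$ is a fixed integer.
\item \emph{Disorder:} under $\P$, the $\eta_v$ are independent standard Gaussian vectors in $\R^m$. The corresponding expectation is $\E$.
\end{enumerate}
Let $(\cT_v\sigma)_u:=\sigma_{u-v}$. The system is \emph{translation invariant} if $H_{\Lambda+v}\circ\cT_v=H_\Lambda$ and $f_v=f_{\mathbf 0}\circ\cT_{-v}$ for all $\Lambda$ and $v$.

\subsection{Examples}
With the usual nearest-neighbor Hamiltonians, the choice $f_v(\sigma)=\sigma_v$ gives the random-field Ising and spin $O(n)$ models, and $f_v(\sigma)=(1_{\{\sigma_v=k\}})_{k\le q}$ gives the random-field Potts model. The Edwards--Anderson spin glass corresponds to $\cS=\{-1,1\}$, $H_\Lambda=0$ and $f_v(\sigma)=2^{-1/2}(\sigma_v\sigma_{v+(1,0)},\sigma_v\sigma_{v+(0,1)})$.

\subsection{Results}

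\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\lambda$, $C_H$, $m$ and $R$, such that for every integer $L\ge3$,
\begin{equation}\label{eq:main}
\P\left(\sup_{\tau_1,\tau_2}\left|\frac1{|\Lambda_L|}\sum_{v\in\Lambda_L}\left(\av{f_v}_{\Lambda_L}^{\tau_1,\eta}-\av{f_v}_{\Lambda_L}^{\tau_2,\eta}\right)\right|>\frac{C}{\sqrt{\ln\ln L}}\right)\le e^{-L}.
\end{equation}
If the system is translation invariant, there is also a deterministic $\alpha\in\R^m$, depending only on the system, $\beta$ and $\lambda$, such that for every integer $L\ge3$,
\begin{equation}\label{eq:mainTI}
\P\left(\sup_{\tau}\left|\alpha-\frac1{|\Lambda_L|}\sum_{v\in\Lambda_L}\av{f_v}_{\Lambda_L}^{\tau,\eta}\right|>\frac{C}{\sqrt{\ln\ln L}}\right)\le e^{-L}.
\end{equation}
\end{theorem}

Since $(\ln\ln L)^{-1/2}\le2(\ln\ln L)^{-1/4}$ for $L\ge3$, this implies both parts of~\cite[Theorem 1]{DHP}. Deterministic weights require no extra work, so we also obtain the following strengthening of~\cite[Theorem 2]{DHP}.

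\begin{theorem}\label{thm:weights}
There is a constant $C$, depending only on $\lambda$, $C_H$, $m$ and $R$, such that for every integer $L\ge3$ and every deterministic $w:\Lambda_L\to[-1,1]^m$,
\[
\P\left(\sup_{\tau_1,\tau_2}\left|\frac1{|\Lambda_L|}\sum_{v\in\Lambda_L}w_v\cdot\left(\av{f_v}_{\Lambda_L}^{\tau_1,\eta}-\av{f_v}_{\Lambda_L}^{\tau_2,\eta}\right)\right|>\frac{C}{\sqrt{\ln\ln L}}\right)\le e^{-L}.
\]
\end{theorem}

All suprema and infima over boundary conditions in this paper are taken over families of continuous functions of $\eta$. They are therefore semicontinuous, and hence measurable.

\section{Background}\label{sec:background}

\emph{General spin systems:} The proof in~\cite{DHP} begins with a stability estimate for derivatives of convex functions. Applied to the free energy, this shows that a box or an annulus is insensitive to boundary conditions, up to an error $\delta$, with probability at least $e^{-C/\delta^4}$. A Mandelbrot percolation, analyzed by decoupling nested boxes, then covers most of $\Lambda_L$ by insensitive boxes of random sizes. These steps are not needed here. We do follow the last steps of~\cite{DHP}: we bound the average by independent extremal values on small boxes, apply Hoeffding's inequality, and locate $\alpha$ by tiling. The comparison of bulk and boundary energies in Lemma~\ref{lem:field} is a version of the convexity argument used in~\cite{DHP}, and the principle behind it goes back to~\cite{IM,AW}.

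\smallskip
\emph{The random-field Ising model:} The argument closest to ours is due to Chatterjee~\cite{Ch}, who obtained the rate $(\ln\ln L)^{-1/2}$ for this model. He reduces to plus and minus boundary conditions by the FKG inequality, bounds the Hermite coefficients of the free energy by the Gaussian Poincar\'e inequality, and controls a Taylor series at a well-chosen scale. Two of our ideas come from his paper. One is to select a scale $\ell$ by applying the pigeonhole principle to a sum of squares. The other is to shift the field by about $\sqrt{\ln\ln L}/\ell$ at that scale. Our sum of squares comes from an expansion in space, for each fixed disorder, and no monotonicity is needed. For the Ising model, power-law decay~\cite{AP} and exponential decay~\cite{AHP,DX} were proved later.

\smallskip
\emph{Other models:} Recent work includes an adaptation of the Aizenman--Wehr argument to the hard-core model~\cite{ACHP}, and bounds on the rounding length of the random-bond Potts model~\cite{SS} based on the polygon construction of Ding and Wirth~\cite{DW}. Both use monotonicity properties which general spin systems lack.

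\section{Strategy of the proof}\label{sec:strategy}

In this outline take $m=1$, and call the average of $\av{f_v}$ over a set the magnetization of that set. Cut a square of side $\ell$ into left and right halves. Suppose that, as the surrounding spins vary, the magnetization of each half ranges over an interval of length $\delta$.

A uniform field $s/\ell$ carries an energy of order $s\ell$, while the boundary carries at most $C\ell$. Adding this field to one half therefore pushes its magnetization at least to the top of the interval, up to an error $C/s$, whatever the surrounding spins are. Subtracting it pushes the magnetization to the bottom. We may add the field on the left and subtract it on the right, or do the reverse. The left-minus-right magnetizations in these two cases differ by at least $2\delta-C/s$.

On the other hand, the left-minus-right magnetization is a Haar coefficient of a bounded function. Among any $N$ dyadic scales, there is one at which it is typically at most $CN^{-1/2}$. Our perturbations of the Gaussian field have Euclidean norm $s$ at every scale, because the dimension is two, so they increase this bound by a factor of at most $e^{s^2/2}$. Hence
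\[
\delta\le \frac{C}{s}+\frac{Ce^{s^2/2}}{\sqrt N}.
\]
We take $s^2=\frac12\ln N$, with $N$ of order $\ln L$.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{General notation}
The letter $C$ stands for constants depending only on $\lambda$, $C_H$, $m$ and $R$. Fix a deterministic $w:\Z^2\to\R^m$ with $|w_v|\le1$ for all $v$, and set
\[
S_B(\sigma):=\sum_{v\in B}w_v\cdot f_v(\sigma)
\]
for finite $B\subseteq\Z^2$. For Theorem~\ref{thm:main}, $w$ will be constant and equal to a coordinate vector $e_i$ of $\R^m$. Side lengths of rectangles are counted in vertices.

\subsection{Extremal values on a rectangle}
For a rectangle $B$, let $B^\circ$ be the set of vertices at distance greater than $R$ from $\Z^2\setminus B$. Given $\xi\in\cS^{\Z^2}$, define the probability measure
\[
\nu_B^{\xi,\eta}(d\sigma)\propto\exp\Big(\beta\lambda\sum_{v\in B}\eta_v\cdot f_v(\sigma)\Big)\,\mu_{B^\circ}^{\xi,0}(d\sigma).
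\]
When $R=0$, this is just $\mu_B^{\xi,\eta}$. Writing $\nu(g)$ for $\int g\,d\nu$, set
\[
M_B^+(\eta):=\sup_{\xi\in\cS^{\Z^2}}\nu_B^{\xi,\eta}(S_B),\qquad M_B^-(\eta):=\inf_{\xi\in\cS^{\Z^2}}\nu_B^{\xi,\eta}(S_B).
\]
These quantities lie in $[-|B|,|B|]$ and depend only on the restriction of $\eta$ to $B$.

\begin{proposition}\label{prop:sandwich}
For every finite $\Lambda$, rectangle $B\subseteq\Lambda$, boundary condition $\tau$ and field $\eta$,
\begin{equation}\label{eq:sandwich}
M_B^-(\eta)\le\av{S_B}_\Lambda^{\tau,\eta}\le M_B^+(\eta).
\end{equation}
\end{proposition}

\begin{proof}
Let $W:=\exp(\beta\lambda\sum_{v\in\Lambda}\eta_v\cdot f_v)$, so that $\av{S_B}_\Lambda^{\tau,\eta}=\av{S_BW}_\Lambda^{\tau,0}/\av{W}_\Lambda^{\tau,0}$. For $v\notin B$, the observable $f_v$ does not depend on the spins in $B^\circ$. Hence, for every $\xi$,
\[
\av{S_BW}_{B^\circ}^{\xi,0}=\nu_B^{\xi,\eta}(S_B)\av{W}_{B^\circ}^{\xi,0}\le M_B^+(\eta)\av{W}_{B^\circ}^{\xi,0}.
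\]
Integrating over $\xi$ and using~\eqref{eq:dlr} gives the upper bound. The lower bound follows in the same way.
\end{proof}

\begin{remark}
This is our only use of~\eqref{eq:dlr}. In the periodic case we need it only for rectangles with sides at most $L^{1/4}$. The functions $W$ and $S_BW$ do not involve the periodic copies of $B^\circ$, so~\eqref{eq:dlr} is then the usual Gibbs property on the torus.
\end{remark}

\subsection{Two standard inequalities}
Let $g$ be a bounded measurable function of the field, and write $\|g\|_2:=\E[g(\eta)^2]^{1/2}$. Let $\phi:\Z^2\to\R^m$ be deterministic and finitely supported, with $\sum_v|\phi_v|^2\le s^2$. A change of variables in the Gaussian integral, followed by the Cauchy--Schwarz inequality, gives
\begin{equation}\label{eq:shift}
\big|\E[g(\eta+\phi)]\big|=\Big|\E\Big[g(\eta)\,e^{\sum_v(\phi_v\cdot\eta_v-|\phi_v|^2/2)}\Big]\Big|\le e^{s^2/2}\|g\|_2.
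\end{equation}
We also use Hoeffding's inequality~\cite{Ho}: for finitely many independent variables with $|Y_j|\le b_j$, and for $x>0$,
\begin{equation}\label{eq:hoeffding}
\P\Big(\sum_j(Y_j-\E Y_j)\ge x\Big)\le\exp\Big(-\frac{x^2}{2\sum_jb_j^2}\Big).
\end{equation}

\section{Proofs for two-dimensional systems}\label{sec:proofs}

We first bound the gap $M_B^+-M_B^-$ by the response to a small added field. We then find a scale at which this response is small, and finally deduce the theorems.

\subsection{A small field overrides the boundary condition}

\begin{lemma}\label{lem:field}
Let $B$ be a rectangle with sides at most $\ell$, and let $0<t\le1$. Then
\[
\E\big[M_B^+(\eta)-M_B^-(\eta)\big]\le\E\big[M_B^-(\eta+tw)-M_B^+(\eta-tw)\big]+\frac{C\ell}{t}.
\]
\end{lemma}

\begin{proof}
Fix $\eta$, two configurations $\xi,\xi'$, and $u\in\{t,-t\}$. Let $p$ and $p'$ be the densities, with respect to $\kappa^{\otimes B^\circ}$, of the spins in $B^\circ$ under $\nu_B^{\xi,\eta}$ and $\nu_B^{\xi',\eta+uw}$. For $x\in\cS^{B^\circ}$, let $\sigma$ and $\sigma'$ be the extensions of $x$ by $\xi$ and by $\xi'$. Let $\Gamma$ be the set of vertices of $B$ within distance $2R$ of $\Z^2\setminus B$. Then $f_v(\sigma)=f_v(\sigma')$ for $v\in B\setminus\Gamma$. Together with~\eqref{eq:boundary}, this gives
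\[
\frac1{\beta\lambda}\ln\frac{p'(x)}{p(x)}=\mathrm{const}+uS_B(\sigma')+r(x),\qquad |r(x)|\le K:=\frac{C_H}{\lambda}|\partial B^\circ|+2\sum_{v\in\Gamma}|\eta_v|.
\]
Multiply by $p'(x)-p(x)$ and integrate. The left side is nonnegative, since $(p'-p)\ln(p'/p)\ge0$, and the constant drops out. As $|S_B(\sigma')-S_B(\sigma)|\le2|\Gamma|$ and $|u|\le1$, we obtain
\[
0\le u\Big(\nu_B^{\xi',\eta+uw}(S_B)-\nu_B^{\xi,\eta}(S_B)\Big)+K',\qquad K':=2K+2|\Gamma|.
\]
The configurations $\xi$ and $\xi'$ are arbitrary, so the choices $u=t$ and $u=-t$ yield
\[
M_B^+(\eta)\le M_B^-(\eta+tw)+\frac{K'}t,\qquad M_B^+(\eta-tw)\le M_B^-(\eta)+\frac{K'}t.
\]
Add these inequalities and take expectations. We have $\E K'\le C\ell$, because $|\partial B^\circ|\le4\ell+4$, $|\Gamma|\le8R\ell$ and $\E|\eta_v|\le\sqrt m$.
\end{proof}

\subsection{Haar expansion argument}
For $\ell\in\{2,4,8,\dots\}$, a \emph{dyadic square} of side $\ell$ is a set $Q=\ell z+\{0,\dots,\ell-1\}^2$ with $z\in\Z^2$. We write $Q'$ and $Q''$ for its left and right halves, and $h_Q:=1_{Q'}-1_{Q''}$ for its Haar function. The functions $h_Q$ are pairwise orthogonal. Indeed, each has sum zero, and if two distinct dyadic squares meet, then the smaller lies in one half of the larger.

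Let $\cQ_\ell$ be the set of dyadic squares of side $\ell$ contained in $\Lambda_L$, and let $\cB_\ell$ be the set of their left and right halves.

\begin{lemma}\label{lem:scale}
For all integers $L\ge1$ and $N\ge2$, there is a deterministic $\ell\in\{2^{N+1},2^{N+2},\dots,2^{2N}\}$ such that
\[
\frac1{|\Lambda_L|}\sum_{B\in\cB_\ell}\E\big[M_B^+(\eta)-M_B^-(\eta)\big]\le\frac{C}{\sqrt{\ln N}}.
\]
\end{lemma}

\begin{proof}
Write $\Lambda:=\Lambda_L$ and fix any $\tau\in\cS^{\Z^2}$. For a dyadic square $Q\subseteq\Lambda$, set
\[
a_Q(\eta):=\av{S_{Q'}}_\Lambda^{\tau,\eta}-\av{S_{Q''}}_\Lambda^{\tau,\eta}=\sum_{v\in\Lambda}h_Q(v)\,w_v\cdot\av{f_v}_\Lambda^{\tau,\eta}.
\]
The function $v\mapsto w_v\cdot\av{f_v}_\Lambda^{\tau,\eta}$ takes values in $[-1,1]$. By Bessel's inequality, $\sum_Qa_Q(\eta)^2/|Q|\le|\Lambda|$ for every $\eta$, where the sum is over the dyadic squares of all sizes in $\Lambda$. After taking expectations, we see that one of the $N$ allowed values of $\ell$ satisfies $\sum_{Q\in\cQ_\ell}\|a_Q\|_2^2\le\ell^2|\Lambda|/N$. Fix this $\ell$. Since $|\cQ_\ell|\le|\Lambda|/\ell^2$, the Cauchy--Schwarz inequality gives
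\begin{equation}\label{eq:smallhaar}
\sum_{Q\in\cQ_\ell}\|a_Q\|_2\le\frac{|\Lambda|}{\sqrt N}.
\end{equation}

Let $s:=(\frac12\ln N)^{1/2}$ and $t:=s/\ell\le1$. For $Q\in\cQ_\ell$, consider the perturbation $\phi:=t\,h_Q\,w$. It equals $tw$ on $Q'$ and $-tw$ on $Q''$, and $\sum_v|\phi_v|^2\le s^2$. By~\eqref{eq:sandwich},
\begin{align*}
a_Q(\eta+\phi)&\ge M_{Q'}^-(\eta+tw)-M_{Q''}^+(\eta-tw),\\
-a_Q(\eta-\phi)&\ge M_{Q''}^-(\eta+tw)-M_{Q'}^+(\eta-tw).
\end{align*}
We add these two lines, apply Lemma~\ref{lem:field} to $Q'$ and $Q''$, and then use~\eqref{eq:shift}:
\begin{align*}
\sum_{B\in\{Q',Q''\}}\E\big[M_B^+(\eta)-M_B^-(\eta)\big]&\le\E\big[a_Q(\eta+\phi)-a_Q(\eta-\phi)\big]+\frac{C\ell}t\\
&\le2e^{s^2/2}\|a_Q\|_2+\frac{C\ell^2}s.
\end{align*}
Sum over $Q\in\cQ_\ell$ and divide by $|\Lambda|$. By~\eqref{eq:smallhaar} and the identity $e^{s^2/2}=N^{1/4}$, the result is at most $2N^{-1/4}+C/s\le C/\sqrt{\ln N}$.
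\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:weights}}
The vector $\alpha$ constructed below lies in $[-1,1]^m$, so every supremum in the two theorems is at most $2\sqrt m$. By enlarging $C$, we may therefore assume that $L$ exceeds a large constant depending on $m$. Put $\ep:=(\ln\ln L)^{-1/2}$ and $N:=\lfloor\frac18\log_2L\rfloor$. Let $\ell\le L^{1/4}$ be the scale given by Lemma~\ref{lem:scale}, and define
\[
X^\pm:=\frac1{|\Lambda_L|}\sum_{B\in\cB_\ell}M_B^\pm(\eta),\qquad I:=\big[\E X^--2\ep,\ \E X^++2\ep\big].
\]
The interval $I$ is deterministic, and by Lemma~\ref{lem:scale} its length is at most $C\ep$.

The rectangles in $\cB_\ell$ are disjoint. They cover all of $\Lambda_L$ except for a fraction $\rho\le4\ell/(2L+1)\le\ep$. Hence, by~\eqref{eq:sandwich},
\[
X^--\ep\le\frac1{|\Lambda_L|}\av{S_{\Lambda_L}}_{\Lambda_L}^{\tau,\eta}\le X^++\ep\qquad\text{for all $\tau$.}
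\]
Each of the sums defining $X^\pm$ has independent terms, with $|M_B^\pm|\le|B|$ and $\sum_B|B|^2\le\ell^2|\Lambda_L|/2$. By~\eqref{eq:hoeffding}, each of the events $\{X^+\ge\E X^++\ep\}$ and $\{X^-\le\E X^--\ep\}$ has probability at most
\[
\exp\big(-\ep^2|\Lambda_L|/\ell^2\big)\le\exp\big(-\ep^2L^{3/2}\big)\le\frac{e^{-L}}{2m}.
\]
Consequently,
\begin{equation}\label{eq:interval}
\P\left(\frac1{|\Lambda_L|}\av{S_{\Lambda_L}}_{\Lambda_L}^{\tau,\eta}\in I\ \text{ for all $\tau$}\right)\ge1-\frac{e^{-L}}m.
\end{equation}
Theorem~\ref{thm:weights} follows once its weights are divided by $\sqrt m$ and extended by zero. Taking $w\equiv e_i$ for $i=1,\dots,m$ and using a union bound gives~\eqref{eq:main}.

Now suppose that the system is translation invariant, and take $w\equiv e_i$. Fix $\tau_0\in\cS^{\Z^2}$ and set
\[
\alpha_i:=\limsup_{n\to\infty}\frac1{|\Lambda_n|}\E\Big[\av{S_{\Lambda_n}}_{\Lambda_n}^{\tau_0,\eta}\Big]\in[-1,1].
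\]
Given a rectangle $B$, we can tile all but $O(n)$ vertices of $\Lambda_n$ by translates of $B$. The expectations $\E M_B^\pm$ are the same for all translates, so~\eqref{eq:sandwich} gives $\E M_B^-\le\alpha_i|B|\le\E M_B^+$. Summing over $B\in\cB_\ell$, we find $\E X^-\le(1-\rho)\alpha_i\le\E X^+$, and hence $\alpha_i\in I$. Thus~\eqref{eq:interval} and a union bound over $i$ give~\eqref{eq:mainTI} with $\alpha=(\alpha_1,\dots,\alpha_m)$. At most one vector can satisfy~\eqref{eq:mainTI} for all $L$, so $\alpha$ does not depend on $\tau_0$. \qed

\section{Discussion and open problems}\label{sec:discussion}

{\bf Dependence on the parameters:} The parameters $\lambda$ and $C_H$ enter the estimates only through the quantity $K$ in Lemma~\ref{lem:field}. The constant in both theorems can therefore be taken of the form $C(m,R)(1+C_H/\lambda)$. This matches the dependence on the disorder strength found in~\cite{Ch} for the Ising model.

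\medskip
{\bf Other disorder distributions:} We used only three properties of the field: independence, a bound on $\E|\eta_v|$, and~\eqref{eq:shift} for perturbations with $|\phi_v|\le1$. Suppose that the $\eta_v$ are independent, with a common positive density $q$ of finite first moment, and that for some $a\ge1$,
\[
\int_{\R^m}\frac{q(x-y)^2}{q(x)}\,dx\le e^{a|y|^2}\qquad\text{for all $|y|\le1$.}
\]
Then~\eqref{eq:shift} holds for such perturbations with the factor $e^{as^2/2}$. Choosing $s^2=(\ln N)/(2a)$ in Lemma~\ref{lem:scale} proves both theorems, with $C$ depending also on $q$. An example with $m=1$ is $q(x)=\frac12e^{-|x|}$, for which the integral equals $\frac23e^{|y|}+\frac13e^{-2|y|}$. Discrete distributions are not covered.

\medskip
{\bf Decay rate and uniqueness:} We do not know the optimal rate in Theorem~\ref{thm:main}. The double logarithm arises because only about $\ln L$ scales are available to offset the factor $e^{s^2/2}$. Our argument also does not settle the uniqueness conjecture of~\cite{DHP}, whose averaged form places the absolute value in~\eqref{eq:main} inside the sum. That would require weights depending on $\eta$, whereas~\eqref{eq:shift} needs a deterministic perturbation. The separate results of~\cite{DHP} on systems with continuous symmetry are not treated here.

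\end{document}
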